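\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gro}{\mathfrak{o}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Rep}{\operatorname{Rep}(\pi_1(M),\CC^n)}
\newcommand{\rat}{\rho_{\mathrm{an}}}
\newcommand{\rtt}{\rho_{\eps,\gro}}
\newcommand{\hL}{\widehat{L}_1}

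\begin{document}

\title[A Short Proof of the Ray--Singer Type Theorem]
{A Short Proof of the Ray--Singer Type Theorem for the Refined Analytic Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Braverman--Kappeler formula comparing the refined analytic torsion with the Farber--Turaev torsion, for all complex representations of the fundamental group. The dependence of the graded $\zeta$-function on the representation is examined only where its series converges, and a lemma of Hartogs carries the result to the origin. Non-acyclic representations and singular points of the representation space need no separate treatment.

The holomorphy of the refined analytic torsion on the whole representation space follows.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is a connected closed oriented manifold of odd dimension $m$, and $\Rep$ is the affine algebraic set of homomorphisms $\pi_1(M)\to GL(n,\CC)$, with its classical topology. A point $\alpha$ of this set determines a flat bundle $E_\alpha$. The line $\Det H^\bullet(M,E_\alpha)$ contains two distinguished non-zero vectors. One is the refined analytic torsion $\rat(\alpha)$ of Braverman and Kappeler \cite{BK2}. The other is the Farber--Turaev torsion $\rtt(\alpha)$ \cite{FT}, which depends on an Euler structure $\eps$ and a cohomological orientation $\gro$. We write
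\[
   R(\alpha)\ :=\ \rat(\alpha)/\rtt(\alpha)\ \in\ \CC\setminus\{0\}.
\]

\subsubsection*{The comparison formula}
The main theorem of Braverman and Kappeler \cite[Theorem~5.11]{BK3} says that on every connected component $\calC$ of $\Rep$
\begin{equation}\label{E:intro}
   R(\alpha)\ =\ e^{i\theta^\calC_\gro}\cdot r_\calC\cdot\det\alpha(\beta_\eps).
\end{equation}
Here $\theta^\calC_\gro$ is a real constant, $r_\calC>0$ is expressed through the $\eta$-invariant, and $\beta_\eps\in H_1(M,\ZZ)$ through $\eps$ and the $L$-class of $M$. We reprove this result in full as Theorem~\ref{T:main}.

\subsubsection*{Sketch of the proof}
We keep the starting point of \cite{BK3}: the modulus $|R|$ is known, and a holomorphic function is determined by its modulus up to a constant phase. The problem is therefore to prove regularity of $R$. We show that $R$ is holomorphic along every holomorphic curve $z\mapsto\alpha_z$, by three observations.
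\begin{enumerate}
\item One averaging formula, \eqref{E:u}, realizes the curve locally by a holomorphic family of flat connections on a fixed bundle.
\item The graded $\zeta$-function is holomorphic in $(z,s)$ for large $\RE s$, by a Neumann series. For each $z$ separately it continues to $s=0$, since this is how $\rat$ is defined. By Hartogs' lemma the continuation is automatically holomorphic in $z$. No asymptotic expansion has to be controlled in the parameter.
\item After adding elementary acyclic complexes, a quasi-isomorphism is homotopic to an isomorphism. So the finite dimensional factor of $R$ is an alternating product of determinants of invertible holomorphic matrices, even where the Betti numbers jump.
\end{enumerate}
Any two points of $\calC$, singular or not, are joined by a chain of curves, and \eqref{E:intro} follows. Curves of one-dimensional representations also yield the existence of $\beta_\eps$, whose periods turn out to be winding numbers.

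\subsubsection*{Comparison with the original proof}
No result proved in \cite{BK3} is used. Besides textbook material and the definitions and basic properties of the two torsions, we quote the three formulas of Subsection~\ref{SS:inputs}. They are quoted in \cite{BK3} as well, and they serve only to compute $|R|$.

The proof in \cite{BK3} needs, in addition, the holomorphy theorem for the graded determinant \cite[Proposition~13.2]{BK1}, families of connections supplied by \cite{GM} and \cite[Appendix~B]{BK1}, the torsion of a mapping cone, a second pass through the argument to get continuity at singular points, and the signature theorem together with Stiefel--Whitney classes to construct $\beta_\eps$. None of these is needed here.

\subsubsection*{Related works}
The closest work after \cite{BK3} is that of Braverman and Vertman \cite{BV1}, who prove weak holomorphy of the refined analytic torsion on manifolds with boundary. They name as the main difficulty in treating the graded determinant that a holomorphic family of connections with prescribed monodromy is not known to exist, and they work with families that are complex differentiable at one point. Formula \eqref{E:u} provides such a holomorphic family locally. The note \cite{BV2} takes the holomorphy theorem of \cite{BK3} as an input. Huang \cite{Hu} computed $\theta^\calC_\gro$, up to a multiple of $\pi/2$, when $\calC$ contains a unitary representation. Su and Zhang \cite{SZ} used the Witten deformation to prove a Cheeger--M\"uller theorem for the Burghelea--Haller torsion \cite{BH}. By \cite{BK4} that torsion corresponds to the square of $\rat$, so it does not see the sign in \eqref{E:intro}.

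The restriction to curves, the use of spectral projections and integration to compare the two complexes, the proof of Lemma~\ref{L:r}, and the treatment of $\eps$ and $\gro$ follow \cite{BK3}. Hartogs' theorem appears there too, but for a different purpose, namely to pass from curves to the smooth locus. Theorems of Hartogs type have been applied to the parameter dependence of dynamical zeta functions in \cite{KKPW}. Averaging with a partition of unity and stabilizing by elementary complexes (cf.\ \cite{Mi}) are standard devices. Up to sign conventions, Lemma~\ref{L:finite} is an instance of the base change property of the determinant functor \cite{KM}; we prove it directly because the signs matter.

\section{The Refined Analytic Torsion}

This section collects the parts of the construction in \cite{BK2} that we need.

\subsection{Finite dimensional complexes}\label{SS:fd}
Let $(C^\bullet,\partial)$ be a complex of finite dimensional complex vector spaces in degrees $0,\dots,m$, and let $\Det C^\bullet=\bigotimes_j(\Det C^j)^{(-1)^j}$. Choose splittings
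\[
   C^j=\partial A^{j-1}\oplus H^j\oplus A^j,\qquad \partial A^{j-1}\oplus H^j=C^j\cap\Ker\partial,
\]
and non-zero elements $a_j\in\Det A^j$, $h_j\in\Det H^j$. The isomorphism $\phi_\partial:\Det C^\bullet\to\Det H^\bullet(\partial)$ of \cite[\S2.4]{BK2} is given by
\begin{equation}\label{E:phi}
 \begin{gathered}
   \phi_\partial\Big(\bigotimes_j(\partial a_{j-1}\wedge h_j\wedge a_j)^{(-1)^j}\Big)
   \ =\ (-1)^{\mathcal N}\bigotimes_j h_j^{(-1)^j},\\
   \mathcal N\ =\ \frac12\sum_j\dim A^j\,\big(\dim A^j+(-1)^{j+1}\big).
 \end{gathered}
\end{equation}
It does not depend on the choices, so it commutes with isomorphisms of complexes.

An involution $\Gamma$ with $\Gamma C^j=C^{m-j}$ determines a non-zero element $c_\Gamma=\pm\bigotimes_jc_j^{(-1)^j}$ of $\Det C^\bullet$, where $0\ne c_j\in\Det C^j$ and $c_{m-j}=\Gamma c_j$. The sign is a function of the numbers $\dim C^j$. What matters for us is that $c_\Gamma$ does not involve $\partial$.

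\subsection{The odd signature operator}
Fix a Riemannian metric on $M$ and let $(E,\nabla)$ be a flat bundle of rank $n$. On $E$-valued $k$-forms put $\Gamma=i^{(m+1)/2}(-1)^{k(k+1)/2}*$. Then $\Gamma^2=1$, and the elliptic operator
\[
   \B\ =\ \Gamma\nabla+\nabla\Gamma
\]
commutes with $\Gamma$ and $\nabla$. For $\lambda\ge0$ let $P$ be the spectral projection of $\B^2$ for the eigenvalues of modulus at most $\lambda$. Its image is a finite dimensional $\Gamma$-invariant subcomplex of $\Omega^\bullet(M,E)$ with the same cohomology. The even forms in $\Ker P$ split into the $\B$-invariant subspaces $\Omega_+$, on which $\nabla\Gamma=0$, and $\Omega_-$, on which $\Gamma\nabla=0$.

\subsection{The graded $\zeta$-function and the torsion}\label{SS:zeta}
Choose $\vartheta\in(-\pi,0)$ such that no eigenvalue of $\B|_{\Omega_+}$ or of $-\B|_{\Omega_-}$ lies on the ray $\arg\mu=\vartheta$. Taking complex powers with $\vartheta<\arg\mu<\vartheta+2\pi$, set
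\[
   \zeta(s)\ =\ \Tr\,(\B|_{\Omega_+})^{-s}-\Tr\,(-\B|_{\Omega_-})^{-s},\qquad \RE s>m.
\]
This function extends holomorphically to the connected open set
\begin{equation}\label{E:S}
   S\ =\ \CC\setminus\{\pm1,\pm2,\dots\}.
\end{equation}
Indeed, each term is the $\zeta$-function of a first order elliptic operator cut down by a classical pseudodifferential projection. Such a function is meromorphic with poles only at integers \cite{Se,GS}, and it is regular at $0$ \cite{Wo}; see \cite[\S6]{BK2}. We use this fact for one connection at a time.

The graded determinant is $e^{-\zeta'(0)}$, and the refined analytic torsion is
\begin{equation}\label{E:rat}
   \rat\ =\ e^{i\pi n\eta_{\mathrm{trivial}}}\cdot e^{-\zeta'(0)}\cdot\phi_\nabla(c_\Gamma)\ \in\ \Det H^\bullet(M,E).
\end{equation}
Here $\phi_\nabla$ and $c_\Gamma$ refer to the complex $\im P$. The real number $\eta_{\mathrm{trivial}}$ is half the value at $0$ of the $\eta$-function of the untwisted operator $\B$ on even forms, so it does not depend on $(E,\nabla)$. The element \eqref{E:rat} is independent of $\lambda$, $\vartheta$ and the metric \cite[Proposition~7.8, Theorem~9.6]{BK2}.

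\section{The Space of Representations}

Here we fix models for the de Rham and the combinatorial complex of a representation, and explain why it is enough to work on curves.

\subsection{Equivariant forms}
Let $\pi_1(M)$ act on the universal cover $\widetilde M$, a deck transformation $\gamma$ corresponding to the loop whose lift runs from $\gamma x$ to $x$. We realize $\Omega^\bullet(M,E_\alpha)$ as the space of $\CC^n$-valued forms $\omega$ on $\widetilde M$ with $\gamma^*\omega=\alpha(\gamma)\omega$ for all $\gamma$. The flat connection is the exterior derivative $d$, and its monodromy is $\alpha$.

The character $\det\alpha$ factors through $H_1(M,\ZZ)$. The homomorphism $\log|\det\alpha|$ extends linearly to $H_1(M,\RR)$, which defines $|\det\alpha(b)|$ for every real class $b$.

\subsection{The Farber--Turaev torsion}
Take a smooth triangulation $K$ of $M$, order its simplices, and choose an oriented lift $\tilde e$ of each simplex $e$. Evaluation on the lifts identifies the complex $C^\bullet(K,\alpha)$ of equivariant $\CC^n$-valued cochains with the fixed graded space $W^\bullet=\bigoplus_e\CC^n$. Its differential $\delta_\alpha$ is linear in finitely many of the matrices $\alpha(\gamma)$. The choices determine a pair $(\eps,\gro)$, and all pairs occur. If $c_K\in\Det W^\bullet$ is given by the standard bases, then, with the conventions of \cite[\S3]{BK3},
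\begin{equation}\label{E:rtt}
   \rtt(\alpha)\ =\ \phi_{\delta_\alpha}(c_K).
\end{equation}
The cohomology of $C^\bullet(K,\alpha)$ is identified with $H^\bullet(M,E_\alpha)$ by the de Rham map $\omega\mapsto(\int_{\tilde e}\omega)_e$.

Euler structures form a principal homogeneous space over $H_1(M,\ZZ)$, and each has a characteristic class $c(\eps)\in H_1(M,\ZZ)$. By \cite[\S\S5--6]{FT}, for $h\in H_1(M,\ZZ)$,
\begin{equation}\label{E:change}
   c(h+\eps)=c(\eps)+2h,\qquad
   \rho_{h+\eps,\gro}=\det\alpha(h)\cdot\rtt,\qquad
   \rho_{\eps,-\gro}=(-1)^n\rtt.
\end{equation}

\subsection{Holomorphic curves}
A \emph{holomorphic curve} is a map $z\mapsto\alpha_z$ from a connected Riemann surface to $\Rep$ such that $\alpha_z(\gamma)$ is holomorphic in $z$ for every $\gamma$. It is allowed to meet the singular locus, or to lie in it.

\begin{Lem}\label{L:curves}
A function on $\Rep$ that is constant along all holomorphic curves is constant on every connected component.
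\end{Lem}

\begin{proof}
Two distinct points of an irreducible variety lie on an irreducible algebraic curve \cite[\S6, Lemma]{Mu}, whose normalization is a connected Riemann surface. So the function is constant on each of the finitely many irreducible components. Its level sets are then closed and finite in number, hence also open.
\end{proof}

\section{The Ratio of the Torsions along a Holomorphic Curve}

This section is devoted to the following statement.

\begin{Prop}\label{P:hol}
For every holomorphic curve $\alpha_z$, the function $z\mapsto R(\alpha_z)$ is holomorphic.
\end{Prop}

The assertion is local, so we let $z$ range over a disc $U\subset\CC$ centered at $0$, which we shrink finitely many times. After passing to a fixed bundle we treat the last two factors of \eqref{E:rat} in turn.

\subsection{A holomorphic family of connections}\label{SS:gauge}
Choose $\chi\in C_c^\infty(\widetilde M)$ with $\sum_\gamma\chi(\gamma^{-1}x)=1$ for all $x$, and put
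\begin{equation}\label{E:u}
   u_z(x)\ =\ \sum_{\gamma\in\pi_1(M)}\chi(\gamma^{-1}x)\,\alpha_z(\gamma)\,\alpha_0(\gamma)^{-1}.
\end{equation}
The sum is locally finite, so $u_z(x)$ is smooth in $(z,x)$ and holomorphic in $z$. Moreover,
\[
   u_0=1,\qquad u_z(\gamma x)=\alpha_z(\gamma)\,u_z(x)\,\alpha_0(\gamma)^{-1}.
\]
Thus $u_z$ is a bundle map from $E:=E_{\alpha_0}$ to $E_{\alpha_z}$. As $M$ is compact, it is invertible for small $z$. It identifies $E_{\alpha_z}$ with the flat bundle $(E,\nabla_z)$, where
\[
   \nabla_z\ =\ \nabla_0+u_z^{-1}du_z .
\]

Let $\B_z=\Gamma\nabla_z+\nabla_z\Gamma$. Then $\B_z-\B_0$ is a bundle endomorphism depending holomorphically on $z$. Write $L^2_l$, $l\ge0$, for the Sobolev spaces of $E$-valued forms. Fix $\lambda>0$ such that the circle $|\mu|=\sqrt\lambda$ misses the spectrum of $\B_0$. For small $z$ it also misses that of $\B_z$. Hence the spectral projection
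\[
   P_z\ =\ \frac1{2\pi i}\oint_{|\mu|=\sqrt\lambda}(\mu-\B_z)^{-1}\,d\mu
\]
is a holomorphic family of bounded operators $L^2_l\to L^2_{l+1}$, for every $l$.

\begin{Lem}[Hartogs]\label{L:Hartogs}
Let $S\subset\CC$ be open and connected, and let $f(z,s)$ be a function on $U\times S$ that is holomorphic in $s$ for each fixed $z$. If $f$ is holomorphic on $U\times S_0$ for some non-empty open $S_0\subset S$, then it is holomorphic on $U\times S$.
\end{Lem}

\begin{proof}
For concentric discs $S_0\subset S$ this is \cite[Lemma~2.2.11]{Ho}; the boundedness on $U\times S_0$ required there holds after shrinking $U$ and $S_0$ slightly. In general, any point of $S$ is reached by a finite chain of discs in $S$, the first centered in $S_0$ and each of the others centered in its predecessor. Apply the special case along the chain.
\end{proof}

\subsection{The graded determinant}\label{SS:grdet}
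In this subsection all operators act on even forms. Consider
\[
   T_z\ =\ (\Gamma\nabla_z-\nabla_z\Gamma)(1-P_z)+P_z .
\]
It equals $\pm\B_z$ on the space $\Omega_\pm$ of $\nabla_z$, and it is the identity on $\im P_z$.

Pick a Hermitian metric on $E$ and a connection $\nabla^h$ preserving it, not necessarily flat. Since $\Gamma^*=\Gamma$ and $(\nabla^h)^*=\Gamma\nabla^h\Gamma$, the operator $D=\Gamma\nabla^h-\nabla^h\Gamma$ is formally self-adjoint. It is elliptic, because it has the same principal symbol as $\Gamma\nabla_0-\nabla_0\Gamma$, whose square is $\B_0^2$. The difference $T_z-D$ is a holomorphic family of bounded operators on each $L^2_l$. So $T_z:L^2_{l+1}\to L^2_l$ is Fredholm of index zero, and it is invertible because $T_z^2=\B_z^2(1-P_z)+P_z$ is injective.

Choose $\vartheta\in(-\pi,0)$ and a small closed disc around $0$ such that the union $\Lambda$ of the disc and the ray $\arg\mu=\vartheta$ misses the discrete spectrum of $T_0$. In the operator norm of $L^2$ we have $\|(\mu-D)^{-1}\|\le|\IM\mu|^{-1}$. A Neumann series for large $\mu$, and compactness for the remaining $\mu$, give
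\[
   \|(\mu-T_0)^{-1}\|\ \le\ C\,(1+|\mu|)^{-1},\qquad \mu\in\Lambda .
\]
Shrink $U$ so that $\|T_z-T_0\|\le1/(2C)$. Then the same bound, with $2C$ for $C$, holds for every $T_z$. In particular $\vartheta$ may be used in Subsection~\ref{SS:zeta} for all $\nabla_z$; call the resulting function $\zeta(z,s)$. The complex powers are
\[
   T_z^{-w}\ =\ \frac1{2\pi i}\int\mu^{-w}(\mu-T_z)^{-1}\,d\mu,\qquad\RE w>0,
\]
where the contour comes in along the ray, goes clockwise around the disc and returns along the ray. The integral converges in norm, locally uniformly in $(z,w)$, so $T_z^{-w}$ is holomorphic in $(z,w)$.

The operator $\B_z(1-P_z)T_z^{-s-1}$ equals $\pm(\pm\B_z)^{-s}$ on $\Omega_\pm$ and vanishes on $\im P_z$. Therefore
\[
   \zeta(z,s)\ =\ \Tr\Big[\big(\B_z(1-P_z)T_z^{-m-2}\big)\cdot T_z^{-(s-m-1)}\Big],\qquad\RE s>m+1 .
\]
The first factor is a holomorphic family of bounded operators $L^2\to L^2_{m+1}$, and the inclusion $L^2_{m+1}\to L^2$ is of trace class. Hence $\zeta(z,s)$ is holomorphic in $(z,s)$ for $\RE s>m+1$. For each fixed $z$ it extends holomorphically to the set $S$ of \eqref{E:S}. By Lemma~\ref{L:Hartogs} it is holomorphic on $U\times S$. Since $0\in S$, we conclude that \emph{the graded determinant $\exp\big(-\frac{\partial\zeta}{\partial s}(z,0)\big)$ is holomorphic in $z$.}

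\medskip
For the remaining factor we need a lemma from linear algebra. No assumption is made in it on the dimensions of the cohomology spaces.

\begin{Lem}\label{L:finite}
Let $V^\bullet$ and $W^\bullet$ be finite dimensional spaces graded by $0,\dots,m$. Let $\partial_z$ and $\delta_z$ be differentials on them, and let $J_z:(V^\bullet,\partial_z)\to(W^\bullet,\delta_z)$ be chain maps inducing isomorphisms $J_{z*}$ in cohomology. If $\partial_z$, $\delta_z$ and $J_z$ are holomorphic in $z\in U$, then for any non-zero $v\in\Det V^\bullet$ and $w\in\Det W^\bullet$ the function
\[
   q(z)\ =\ J_{z*}\,\phi_{\partial_z}(v)\,\big/\,\phi_{\delta_z}(w)
\]
is holomorphic near $0$.
\end{Lem}

\begin{proof}
We first reduce to the case $\dim V^j=\dim W^j$ for all $j$. Add to $V^\bullet$ the elementary complex $\CC x\to\CC y$, $x\mapsto y$, placed in degrees $j$ and $j+1$, and extend $J_z$ by zero. In $v=\bigotimes_k v_k^{(-1)^k}$ replace $v_j$ by $v_j\wedge x$ and $v_{j+1}$ by $y\wedge v_{j+1}$. In \eqref{E:phi} we may then replace $a_j$ by $a_j\wedge x$. If $p=\dim A^j$, then
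\[
   y\wedge\partial_za_j\ =\ (-1)^p\,\partial_z(a_j\wedge x),
\]
while $\mathcal N$ increases by $p+\frac12(1+(-1)^{j+1})\equiv p+j\pmod 2$. The number $p$ may depend on $z$, but it cancels, and $q(z)$ is multiplied by the constant $(-1)^j$. The same holds for additions to $W^\bullet$. By such additions we equalize the dimensions in degrees $0,1,\dots,m-1$ successively. They then agree in degree $m$ too, since the two complexes have the same Euler characteristic.

At $z=0$ the complexes now have equal dimensions and equal Betti numbers, so their differentials have equal ranks. Using splittings as in Subsection~\ref{SS:fd}, we obtain an isomorphism of complexes $F_0$ that induces $J_{0*}$. Over a field, chain maps that agree in cohomology are homotopic. So $F_0=J_0+\delta_0\kappa+\kappa\partial_0$ for some linear map $\kappa$ of degree $-1$. Put
\[
   F_z\ =\ J_z+\delta_z\kappa+\kappa\partial_z .
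\]
This is a holomorphic family of chain maps inducing $J_{z*}$, and $F_z$ is invertible for small $z$. Since $\phi$ commutes with isomorphisms of complexes, $q(z)=F_z(v)/w$. In fixed bases this is a constant multiple of $\prod_j\det(F_z|_{V^j})^{(-1)^j}$, which is holomorphic.
\end{proof}

\subsection{Proof of Proposition~\ref{P:hol}}
Let $V^\bullet=\im P_0$, now in all degrees. For small $z$ the map $P_z:V^\bullet\to\im P_z$ is an isomorphism that preserves the degree and commutes with $\Gamma$. It therefore sends the fixed element $c_\Gamma\in\Det V^\bullet$ to the corresponding element for $\im P_z$. It pulls $\nabla_z$ back to the differential
\[
   \partial_z\ =\ (P_0P_z|_{V^\bullet})^{-1}P_0\nabla_zP_z|_{V^\bullet},
\]
which is holomorphic in $z$. The de Rham map becomes
\[
   J_z:(V^\bullet,\partial_z)\to(W^\bullet,\delta_{\alpha_z}),\qquad
   J_z\omega=\Big(\int_{\tilde e}u_zP_z\omega\Big)_e .
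\]
It induces an isomorphism in cohomology. It is holomorphic in $z$, because $L^2_l$ embeds in the continuous forms for $l>m/2$. By \eqref{E:rat} and \eqref{E:rtt},
\[
   R(\alpha_z)\ =\ e^{i\pi n\eta_{\mathrm{trivial}}}\cdot
   \exp\Big(-\frac{\partial\zeta}{\partial s}(z,0)\Big)\cdot
   \frac{J_{z*}\,\phi_{\partial_z}(c_\Gamma)}{\phi_{\delta_{\alpha_z}}(c_K)} .
\]
The second factor is holomorphic by Subsection~\ref{SS:grdet}, and the third by Lemma~\ref{L:finite}. \hfill$\square$

\section{Comparison of the Two Torsions}

We now combine Proposition~\ref{P:hol} with the known value of $|R|$. We begin with the quantities that enter the answer.

\subsection{The $\eta$-invariant and the Ray--Singer norm}\label{SS:inputs}
Let $\eta_\alpha$ be the $\eta$-invariant of $\B$ on even forms with values in $E_\alpha$. Up to an element of $\frac12\ZZ$, it is half the value at $s=0$ of
\[
   \sum_{\RE\mu>0}\mu^{-s}-\sum_{\RE\mu<0}(-\mu)^{-s},
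\]
where $\mu$ runs over the eigenvalues with their algebraic multiplicities. Only $\IM\eta_\alpha$ will matter. Let $\hL\in H_1(M,\RR)$ be Poincar\'e dual to the part of degree $m-1$ of the Hirzebruch $L$-class of $M$.

We quote three results. The Ray--Singer norm on $\Det H^\bullet(M,E_\alpha)$ satisfies, for every $\alpha$,
\begin{align}
   \|\rtt(\alpha)\|^{\mathrm{RS}}\ &=\ |\det\alpha(c(\eps))|^{1/2},\label{E:normFT}\\
   \|\rat(\alpha)\|^{\mathrm{RS}}\ &=\ e^{\pi\IM\eta_\alpha}.\label{E:norman}
\end{align}
The first equality is \cite[Theorem~10.2]{FT}, which rests on the Bismut--Zhang theorem \cite{BZ}. The second is \cite[Theorem~11.3]{BK2}. Finally, let $\nabla_t$ be a smooth path of flat connections on a fixed bundle, with monodromies $\alpha_t$. Then $\eta_{\alpha_t}$ is smooth modulo $\ZZ$, and Gilkey's variation formula (\cite{Gi}, see \cite[Theorem~12.3]{BK1}) reads
\begin{equation}\label{E:Gilkey}
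   \frac{d}{dt}\,\eta_{\alpha_t}\ =\ \frac{i}{2\pi}\,\big\langle[\Tr\dot\nabla_t],\hL\big\rangle .
\end{equation}

\subsection{The number $r_\calC$ and the class $\beta_\eps$}
Put
\[
   r(\alpha)=|\det\alpha(\hL)|^{1/2}\,e^{\pi\IM\eta_\alpha},\qquad
   b_\eps=-\tfrac12\big(\hL+c(\eps)\big)\in H_1(M,\RR).
\]
Dividing \eqref{E:norman} by \eqref{E:normFT} gives
\begin{equation}\label{E:modulus}
   |R(\alpha)|\ =\ r(\alpha)\cdot|\det\alpha(b_\eps)| .
\end{equation}

\begin{Lem}\label{L:r}
On each connected component $\calC$ the function $r$ has a constant value $r_\calC$. If $\calC$ contains a unitary representation, then $r_\calC=1$.
\end{Lem}

\begin{proof}
For a path $\nabla_t$ as above, Liouville's formula gives $\frac d{dt}\log\det\alpha_t(\gamma)=-\int_\gamma\Tr\dot\nabla_t$. Writing $a=\langle[\Tr\dot\nabla_t],\hL\rangle$, we get from \eqref{E:Gilkey}
\[
   \frac d{dt}\log r(\alpha_t)\ =\ -\frac12\RE a+\pi\IM\frac{ia}{2\pi}\ =\ 0 .
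\]
Applied to the connections of Subsection~\ref{SS:gauge}, this shows that $r$ is constant along holomorphic curves. Now use Lemma~\ref{L:curves}. For unitary $\alpha$ the operator $\B$ is self-adjoint and $|\det\alpha|=1$, so $r(\alpha)=1$.
\end{proof}

\begin{Lem}\label{L:beta}
The class $b_\eps$ is the image of a class in $H_1(M,\ZZ)$.
\end{Lem}

\begin{proof}
We must show that $t=\langle\xi,b_\eps\rangle$ is an integer for every $\xi\in H^1(M,\ZZ)$. Consider the curve of one-dimensional representations $\alpha_z(\gamma)=z^{\langle\xi,\gamma\rangle}$, $z\in\CC\setminus\{0\}$. By Proposition~\ref{P:hol}, $f(z)=R(\alpha_z)$ is holomorphic, and by \eqref{E:modulus} and Lemma~\ref{L:r}, $|f(z)|$ is a positive constant times $|z|^t$. Hence $f'/f=t/z$, and $t$ is the winding number of $f$ along the unit circle.
\end{proof}

For one Euler structure $\eps$ choose any class $\beta_\eps\in H_1(M,\ZZ)$ with image $b_\eps$, and for the others put $\beta_{h+\eps}=\beta_\eps-h$. By \eqref{E:change}, for all Euler structures
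\begin{equation}\label{E:beta}
   -2\beta_\eps\ =\ \hL+c(\eps)\qquad\text{in }H_1(M,\RR).
\end{equation}

\begin{Thm}[Braverman--Kappeler]\label{T:main}
Let $\calC$ be a connected component of $\Rep$ and let $\gro$ be a cohomological orientation of $M$. There is a constant $\theta^\calC_\gro\in\RR/2\pi\ZZ$ such that, for all Euler structures $\eps$ and all $\alpha\in\calC$,
\begin{equation}\label{E:main}
   \frac{\rat(\alpha)}{\rtt(\alpha)}\ =\ e^{i\theta^\calC_\gro}\cdot r_\calC\cdot\det\alpha(\beta_\eps).
\end{equation}
Moreover, $\theta^\calC_{-\gro}\equiv\theta^\calC_\gro+n\pi\pmod{2\pi}$, and $r_\calC=1$ whenever $\calC$ contains a unitary representation.
\end{Thm}

\begin{proof}
By \eqref{E:modulus}, the function
\[
   g(\alpha)\ =\ \frac{R(\alpha)}{r(\alpha)\,\det\alpha(\beta_\eps)}
\]
has modulus one. By Proposition~\ref{P:hol} and Lemma~\ref{L:r} it is holomorphic along every holomorphic curve, and hence constant along it. By Lemma~\ref{L:curves} it is constant on $\calC$. Call its value $e^{i\theta^\calC_\gro}$.

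By \eqref{E:change}, replacing $\eps$ by $h+\eps$ divides both $R(\alpha)$ and $\det\alpha(\beta_\eps)$ by $\det\alpha(h)$, so $g$ does not change. Replacing $\gro$ by $-\gro$ multiplies $g$ by $(-1)^n$. The last assertion is part of Lemma~\ref{L:r}.
\end{proof}

\begin{Rem}
In \cite{BK3} the class $\hL$ is regarded as integral and \eqref{E:beta} is imposed in $H_1(M,\ZZ)$. Every such solution is among the choices allowed above. Changing $\beta_\eps$ by a torsion class multiplies $\det\alpha(\beta_\eps)$ by a root of unity that is constant on $\calC$. So the rule $\beta_{h+\eps}=\beta_\eps-h$, which is implicit in \cite{BK3}, is needed only to make $\theta^\calC_\gro$ independent of $\eps$.
\end{Rem}

The lines $\Det H^\bullet(M,E_\alpha)$ form the determinant line bundle over $\Rep$, whose holomorphic structure is the one in which $\rtt$ is a holomorphic section \cite[\S3]{BK3}. We recover \cite[Theorem~4.1]{BK3} as well.

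\begin{Cor}
The section $\rat$ of the determinant line bundle is holomorphic on all of $\Rep$, singular points included. On the open set of acyclic representations it is a holomorphic function.
\end{Cor}

\begin{proof}
On each component, the right hand side of \eqref{E:main} is a constant multiple of $\det\alpha(\gamma)$, where $\gamma$ is a loop representing $\beta_\eps$. This proves the first claim. Near an acyclic representation one can use fixed spaces $A^j$ in \eqref{E:phi}, which exhibits $\rtt$ as an alternating product of non-vanishing determinants that are holomorphic in $\alpha$. The second claim follows.
\end{proof}

\end{document}
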